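\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\WP}{\mathrm{WP}^{\varepsilon}}
\newcommand{\I}{\mathrm I}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathbf S}
\newcommand{\yy}{\mathsf y}
\newcommand{\BB}{\mathsf B}
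\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Sharp asymptotics near conical intersections]{Sharp and uniform asymptotics for wave packets near conical intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semiclassical system of two Schr\"odinger equations with a conical intersection, and a wave packet whose center passes the crossing set with a minimal gap $2\alpha$. We prove that the outgoing state is the sum of two explicit wave packets, up to an error of order $\sqrt\eps\,(1+|\ln(\alpha+\sqrt\eps)|)^3$. The estimate is uniform for $\alpha$ between $0$ and a constant independent of $\eps$, and an example shows that the rate $\sqrt\eps\,|\ln\eps|^3$ is attained. Earlier estimates for this problem had an exponent below $1/14$ and required $\alpha$ to be almost as small as $\sqrt\eps$. We also expand the solution to every order, with the same uniformity, and we approximate the propagator on continuous superpositions of wave packets.
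\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The Schr\"odinger system}
When two electronic levels of a molecule come close to each other, the Born--Oppenheimer reduction leads to a system of the form
\begin{equation}\label{eq:system}
i\eps\partial_t\psi^\eps=H^\eps\psi^\eps,\qquad H^\eps=-\frac{\eps^2}2\Delta+V(x),\qquad \psi^\eps(t_0)=\psi_0^\eps\in L^2(\R^d,\C^2).
\end{equation}
The potential is a smooth real symmetric matrix, which we decompose as
\[
V(x)=v(x)I_2+A(w(x)),\qquad A(w)=\begin{pmatrix}w_1&w_2\\ w_2&-w_1\end{pmatrix}.
\]
Its eigenvalues $\lambda_\pm=v\pm|w|$ coincide on the \emph{crossing set} $\Upsilon=\{(q,p)\in\R^{2d}:w(q)=0\}$.

\begin{assumption}[Growth]\label{as:growth}
All the derivatives of $V$ of order at least $2$ are bounded.
\end{assumption}

\begin{assumption}[Conical crossing]\label{as:rank}
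The rank of $\dd w$ is $2$ wherever $w=0$.
\end{assumption}

Assumption~\ref{as:growth} is in force throughout. Assumption~\ref{as:rank} describes the case of main interest, but only Theorem~\ref{theo:super} uses it. With $\N=\{0,1,\dots\}$, errors are measured in the norms
\[
\|f\|_{\Sigma^k_\eps}=\max_{|\gamma|+|\gamma'|\le k}\|x^\gamma(\eps\partial_x)^{\gamma'}f\|_{L^2},\qquad k\in\N,
\]
and $\Sigma^k$ stands for $\Sigma^k_1$. For $|\gamma|+|\gamma'|\le k$, the commutator $\eps^{-1}[H^\eps,x^\gamma(\eps\partial_x)^{\gamma'}]$ is uniformly bounded from $\Sigma^k_\eps$ to $L^2$. This gives the standard fact that $e^{-itH^\eps/\eps}$ is bounded on $\Sigma_\eps^k$, uniformly for $\eps\le1$ and bounded $t$.

\subsection{Wave packets}
The wave packet with center $z=(q,p)$ and profile $\varphi\in\mathscr S(\R^d)$, scalar or vector-valued, is
\[
\WP_z\varphi(x)=\eps^{-d/4}e^{\frac i\eps p\cdot(x-q)}\varphi\Big(\frac{x-q}{\sqrt\eps}\Big).
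\]
For $z$ in a bounded set, it satisfies
\begin{equation}\label{eq:WPnorm}
\|\WP_z\varphi\|_{\Sigma^k_\eps}\le C_k\sum_{l\le k}\eps^{l/2}\|\varphi\|_{\Sigma^l}.
\end{equation}
Away from $\Upsilon$, a packet directed along an eigenvector for $\lambda_\nu$, $\nu=\pm$, remains on this mode at leading order. Its center solves
\begin{equation}\label{eq:traj}
\dot q=p,\qquad \dot p=-\nabla\lambda_\nu(q),
\end{equation}
and its profile solves
\begin{equation}\label{eq:profile}
i\partial_tu=-\tfrac12\Delta u+\tfrac12\Hess\lambda_\nu(q(t))\,y\cdot y\;u .
\end{equation}
We refer to \cite{CR} for these facts and to \cite{Hag86} for the corrections of higher order.

\subsection{Earlier results and aim of the study}
Denote by $\alpha$ the minimum of $|w|$ along the trajectory of the center. If $\alpha=0$, the packet splits into two packets, one on each mode. Hagedorn \cite{Hag94} proved this for profiles built from Hermite functions. Fermanian Kammerer, Gamble and Hari \cite{FGH} treated arbitrary Schwartz profiles, with an error of order $\eps^{\frac1{14}-\beta}|\ln\eps|$ for small $\beta>0$. The work closest to ours is that of Curely \cite{Cu}. Her main theorem gives the same error under the condition
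\[
\alpha\le C\eps^{\frac12-\beta},\qquad 0<\beta<\tfrac1{42},
\]
and identifies a drift in the momentum of the packet that changes mode.

Related results exist for avoided crossings: see Hagedorn and Joye \cite{HJ98,HJ99} for a gap of order $\sqrt\eps$, and Rousse \cite{Ro} for smaller and larger gaps. Wigner measures and Wigner functions have been followed through crossings in \cite{FG02,FG03,FL}. Colin de Verdi\`ere \cite{CdV} constructed a microlocal normal form for the complete symbol, in order to describe the propagation of states geometrically. His normal form may offer another route to higher-order expansions, but we do not use it. For smooth crossings of codimension~$1$, Fermanian Kammerer, Lasser and Robert \cite{FLR} obtained wave packet expansions at any order, together with representations of the propagator. The analogous results for conical crossings are proposed as further goals in \cite{Cu}.

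In this article we remove the smallness condition on $\alpha$ and determine the optimal error of the leading-order approximation. We then construct the expansion at any order and apply it to the propagator.

\subsection{The framework}
Along a trajectory, $|w(q)|^2$ is stationary on the set
\[
\Sigma=\{(q,p)\in\R^{2d}: w(q)\cdot \dd w(q)p=0\}.
\]
As in \cite{Cu}, we describe the transition from a point of this set. Given $t^\flat\in\R$ and $z^\flat=(q^\flat,p^\flat)\in\Sigma$, we put
\begin{equation}\label{eq:rho}
\alpha=|w(q^\flat)|,\qquad r=|\dd w(q^\flat)p^\flat|,\qquad \rho(t)=\sqrt{\alpha^2+r^2(t-t^\flat)^2}.
\end{equation}

\begin{defi}\label{def:adm}
Let $M\ge2$. An \emph{$M$-admissible passage} consists of the following data.
\begin{enumerate}
\item A point $z^\flat\in\Sigma$ with $|z^\flat|\le M$ and $r\ge1/M$, and a \emph{drift} $\delta_p\in\R^d$ with $|\delta_p|\le M\alpha$.
\item A time $t^\flat$ and an interval $\I=[t_{\min},t_{\max}]$ such that $t^\flat-t_{\min}$ and $t_{\max}-t^\flat$ belong to $[1/M,M]$.
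\item Three continuous curves, called \emph{branches}: $z_\inn$ on $[t_{\min},t^\flat]$, and $z_-$, $z_+$ on $[t^\flat,t_{\max}]$. For $t\ne t^\flat$ they solve \eqref{eq:traj} with $\nu=-,-,+$ respectively, and
\[
z_\inn(t^\flat)=z_-(t^\flat)=z^\flat,\qquad z_+(t^\flat)=(q^\flat,p^\flat+\delta_p).
\]
Each branch satisfies
\begin{equation}\label{eq:noreturn}
|w(q(t))|\ge\rho(t)/M .
\end{equation}
\end{enumerate}
\end{defi}

No relation between $\alpha$ and $\eps$ is assumed. We attach to each branch its mode $\nu$ and its \emph{side} $\sigma$, which is $-$ for $z_\inn$ and $+$ for $z_\pm$.

\begin{remark}
The branches exist near $t^\flat$; for a conical crossing with $\alpha=0$, this is \cite[Proposition~1]{FG03}. By \eqref{eq:Womega} below, condition \eqref{eq:noreturn} is automatic on a fixed neighborhood of $t^\flat$. Elsewhere, it only prevents a second approach to the crossing. For the initial points of \cite{Cu}, the function $|w(q(t))|$ is monotone on each side of $t^\flat$ along the minus-trajectory, so \eqref{eq:noreturn} holds on that trajectory for a suitable $M$. If $t^\flat$ is close to an end of the time interval, the interval can be enlarged.
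\end{remark}

\begin{notation}\label{not:basis}
We choose an orthonormal basis $(\vec e_1,\vec e_2)$ of $\R^2$ such that $\dd w(q^\flat)p^\flat=r\vec e_1$ and $w(q^\flat)=\alpha\vec e_2$. We set $\eta_j(y)=\vec e_j\cdot\dd w(q^\flat)y$ and $\eta=(\eta_1,\eta_2)$. Let $E_1$ be a real unit vector with $A(\vec e_1)E_1=E_1$, and let $E_2=A(\vec e_2)E_1$. Since $A(\vec e_1)$ and $A(\vec e_2)$ are anticommuting symmetries, $(E_1,E_2)$ is an orthonormal basis in which $A(x_1\vec e_1+x_2\vec e_2)$ has the matrix $A(x_1,x_2)$.
\end{notation}

\subsection{Classical quantities and transfer coefficients}
In what follows, $\bullet\in\{\inn,-,+\}$ labels a branch.

\subsubsection{Actions and eigenvectors}
We define
\[
S_\bullet(t)=\int_{t^\flat}^t\Big(\tfrac12|p_\bullet|^2-\lambda_\nu(q_\bullet)\Big)\dd t',\qquad
\W_\bullet(t)=e^{\frac i\eps S_\bullet(t)}\,\WP_{z_\bullet(t)} .
\]
Let $Y_\bullet(t)$ be the continuous real unit eigenvector of $V(q_\bullet(t))$ for $\lambda_\nu$ whose sign is fixed, for $t$ near $t^\flat$, by
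\[
Y_\inn\cdot E_1>0,\qquad Y_+\cdot E_1>0,\qquad Y_-\cdot E_2>0 .
\]

\subsubsection{Profiles}
Equation \eqref{eq:profile} becomes singular at $t^\flat$ as $\alpha\to0$. We absorb the singularity in the symmetric matrix $G(t)$ given by
\begin{equation}\label{eq:G}
G(t)y\cdot y=\frac{r(t-t^\flat)(\eta_1^2-\eta_2^2)+2\alpha\eta_1\eta_2}{r\rho(t)}
+\frac\sigma r\Big(\ln\big(\rho(t)+r|t-t^\flat|\big)+\frac32\Big)\eta_2^2 .
\end{equation}
For $\phi\in\mathscr S(\R^d)$, we denote by $\U_\bullet(t)\phi$ the solution of \eqref{eq:profile} along the branch such that
\begin{equation}\label{eq:Udef}
\lim_{t\to t^\flat}e^{\frac{i\nu}2G(t)y\cdot y}\,\U_\bullet(t)\phi=\phi .
\end{equation}
Proposition~\ref{prop:U} shows that $\U_\bullet(t)$ is well defined and unitary when $\rho(t)>0$. It does not depend on $\eps$.

\subsubsection{Transfer coefficients and drift}
Let
\begin{equation}\label{eq:ab}
a(\zeta)=e^{-\pi\zeta^2/2},\qquad
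b(\zeta)=-\sqrt\pi\,e^{i\pi/4}\,\frac{\zeta\,e^{-\pi\zeta^2/4}}{\Gamma(1+i\zeta^2/2)},
\end{equation}
so that $a^2+|b|^2=1$ on $\R$. With $\zeta=(\alpha+\sqrt\eps\,\eta_2(y))/\sqrt{r\eps}$ and the convention $0\ln0=0$, we set
\begin{equation}\label{eq:T}
\begin{aligned}
T_+(y)&=a(\zeta)\exp\Big(-\frac i{\sqrt\eps}\Big[\delta_p\cdot y+\frac{2\alpha}r\eta_1(y)\Big]\Big),\\
T_-(y)&=b(\zeta)\exp\Big(-\frac{i\zeta^2}2\big(1+\ln(2r\eps)\big)+\frac{i\alpha^2\ln\alpha}{r\eps}+\frac{i\alpha(1+2\ln\alpha)}{r\sqrt\eps}\,\eta_2(y)\Big).
\end{aligned}
\end{equation}
The drift found in \cite{Cu}, namely $\delta_p=-\frac{2\alpha}r\dd w(q^\flat)^\top\vec e_1$, is the one that makes $T_+$ real. Any other drift of size $O(\alpha)$ may be used, including $\delta_p=0$, provided the linear phase is kept in $T_+$.

\subsection{Main results}
Given $t_0\in[t_{\min},t^\flat]$ with $\rho(t_0)>0$ and a scalar $\varphi\in\mathscr S(\R^d)$, we put $z_0=z_\inn(t_0)$ and
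\[
u^\inn=e^{-\frac i\eps S_\inn(t_0)}\,\U_\inn(t_0)^{-1}\varphi,\qquad u^\out_\pm=T_\pm u^\inn .
\]
For $t\ge t^\flat$, the leading-order approximation is
\begin{equation}\label{eq:app}
\psi^\eps_{\rm app}(t)=Y_-(t)\,\W_-(t)\,\U_-(t)u_-^\out+Y_+(t)\,\W_+(t)\,\U_+(t)u_+^\out .
\end{equation}
The errors are expressed through
\begin{equation}\label{eq:L}
L=1+|\ln(\alpha+\sqrt\eps)|,\qquad
\mathcal E(t)=\sqrt\eps\,\Big(L^3+\frac1{\rho(t_0)}+\frac1{\rho(t)}\Big).
\end{equation}
We always take $\eps\le M^{-4}$. In the next two theorems, the constants depend only on $d$, $M$, the indices, the Schwartz seminorms of $\varphi$, the quantity $|V(0)|+|\nabla V(0)|$ and the bounds in Assumption~\ref{as:growth}.

\begin{theorem}[Leading order]\label{theo:main}
Consider an $M$-admissible passage and a time $t_0\in[t_{\min},t^\flat]$ with $\rho(t_0)\ge\sqrt\eps$. Let $\psi^\eps$ solve \eqref{eq:system} with $\psi_0^\eps=Y_\inn(t_0)\WP_{z_0}\varphi$. Then, for all $k\in\N$ and all $t\in[t^\flat,t_{\max}]$ with $\rho(t)\ge\sqrt\eps$,
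\[
\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{\Sigma^k_\eps}\le C_k\,\mathcal E(t).
\]
In particular, if $t_0$ and $t$ stay away from $t^\flat$, the error is $O\big(\sqrt\eps\,(1+|\ln(\alpha+\sqrt\eps)|)^3\big)$, uniformly in $\alpha$.
\end{theorem}

A single formula thus covers the exact crossing, the Landau--Zener regime $\alpha\sim\sqrt\eps$, and all larger gaps. For $\alpha\sim1$ it gives back the adiabatic error $O(\sqrt\eps)$. When $t_0$ and $t$ are only at distance $\eps^{5/14}$ from $t^\flat$, which is the threshold in the proof of \cite{Cu}, the error is $O(\eps^{1/7})$. Since the constants are uniform in $V$ and Assumption~\ref{as:rank} is not needed, the theorem also applies to families of avoided crossings.

\begin{remark}
With the drift of \cite{Cu}, the centers in \eqref{eq:app} and the moduli $|T_\pm|$ are those of that paper. The other ingredients do not agree term by term. Our matrix $G$ contains additional bounded terms, which vary by an amount of order one over the times $|t-t^\flat|\lesssim\alpha$. Our eigenvectors have norm exactly one, and our function $b$ carries a factor $e^{i\pi/4}$. All the formulas are derived below, and no statement of \cite{Cu} or \cite{FGH} is used.
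\end{remark}

\begin{prop}[Optimality]\label{prop:sharp}
There are a potential on $\R^2$ satisfying Assumptions~\ref{as:growth} and~\ref{as:rank}, and an admissible passage with $\alpha=0$, $t^\flat=0$ and $\I=[-1,1]$, with the following property. For $t_0=-1$ and every $\varphi\ne0$ in $\mathscr S(\R^2)$, there is $c>0$ such that, for small $\eps$,
\[
\max_{t\in\{1/2,\,1\}}\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{L^2}\ge c\sqrt\eps\,|\ln\eps|^3 .
\]
\end{prop}

The higher orders involve $\C^2$-valued differential operators $P_{\bullet,j}(t)$, defined by the recursion \eqref{eq:recQ}--\eqref{eq:recF}. They are polynomials of degree at most $3j$ in $(y,\partial_y)$, they do not depend on $\eps$, and $P_{\bullet,0}=Y_\bullet$.

\begin{theorem}[Expansion at any order]\label{theo:all}
Consider an $M$-admissible passage with $\delta_p=0$, and let $t_0$ be as in Theorem~\ref{theo:main}. There exist scalar profiles $u^\out_{\pm,n}$, $n\in\N$, independent of $t$, with
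\[
u^\out_{\pm,0}=T_\pm u^\inn,\qquad \|u^\out_{\pm,n}\|_{\Sigma^k}\le C_{n,k}L^{3n+k},
\]
such that the following holds for every $N\ge1$. Put
\begin{align*}
\psi^\eps_{\inn,N}(t)&=\W_\inn(t)\,\U_\inn(t)\sum_{j<N}\eps^{j/2}P_{\inn,j}(t)u^\inn,\\
\psi^\eps_{\out,N}(t)&=\sum_\pm\W_\pm(t)\,\U_\pm(t)\sum_{j+n<N}\eps^{(j+n)/2}P_{\pm,j}(t)u^\out_{\pm,n},
\end{align*}
and let $\psi^\eps$ solve \eqref{eq:system} with $\psi_0^\eps=\psi^\eps_{\inn,N}(t_0)$. Then, whenever $\rho(t)\ge\sqrt\eps$,
\begin{align*}
\|\psi^\eps(t)-\psi^\eps_{\inn,N}(t)\|_{\Sigma^k_\eps}&\le C_{N,k}\,\mathcal E(t)^N\qquad\text{for }t\in[t_0,t^\flat],\\
\|\psi^\eps(t)-\psi^\eps_{\out,N}(t)\|_{\Sigma^k_\eps}&\le C_{N,k}\,\mathcal E(t)^N\qquad\text{for }t\in[t^\flat,t_{\max}].
\end{align*}
\end{theorem}

Like $T_\pm$, the profiles $u^\out_{\pm,n}$ depend on $\eps$. The initial data are prepared, as usual in adiabatic theory: the data of Theorem~\ref{theo:main} generally have a component of size $\sqrt\eps$ on the plus-mode, which follows another trajectory. The times for which $\rho(t)<\sqrt\eps$ are covered by formula \eqref{eq:alltimes} of the proof.

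The uniformity in $\alpha$ allows us to integrate over the initial center.

\begin{theorem}[Superpositions]\label{theo:super}
Let Assumption~\ref{as:rank} hold, and fix $M$, $\I=[t_0,t_1]$ and $\varphi\in\mathscr S(\R^d)$. There are $\alpha_0>0$ and $C>0$, independent of $\eps$, with the following property. Let $K\subset\R^{2d}$ be a measurable set such that each $z\in K$ is the point $z_\inn(t_0)$ of an $M$-admissible passage on $\I$ with $\delta_p=0$ and $\alpha\le\alpha_0$. Let $Y_z=Y_\inn(t_0)$, with a measurable choice of sign, and let $\psi^\eps_{{\rm app},z}$ be the function \eqref{eq:app} at time $t_1$. Then, for all $c\in L^2(K)$,
\[
\Big\|e^{-\frac i\eps(t_1-t_0)H^\eps}\int_Kc(z)\,Y_z\WP_z\varphi\,\frac{\dd z}{(2\pi\eps)^{d/2}}-\int_Kc(z)\,\psi^\eps_{{\rm app},z}\frac{\dd z}{(2\pi\eps)^{d/2}}\Big\|_{L^2}
\le C\sqrt\eps\,|\ln\eps|^{d+4}\|c\|_{L^2}.
\]
\end{theorem}

If $\|\varphi\|_{L^2}=1$, any $\psi_0\in L^2(\R^d,\C^2)$ can be written as $(2\pi\eps)^{-d/2}\int\vec c(z)\WP_z\varphi\,\dd z$ with $\|\vec c\,\|_{L^2}=\|\psi_0\|_{L^2}$. Theorem~\ref{theo:super} is therefore an estimate in operator norm, phases included, for the part of the propagator that starts from $K$ on the minus-mode. We do not claim that the exponent $d+4$ is optimal.

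\subsection{Ideas of the proof and plan of the article}
In \cite{FGH,Cu}, an adiabatic approximation is used for $|t-t^\flat|\ge\delta$ and a Landau--Zener model for $|t-t^\flat|\le\delta$. The exponent $1/14$ results from balancing the two errors. We keep two ideas from \cite{Hag94,FGH,Cu}: the comparison with the Landau--Zener model, and the removal of a logarithmic quadratic phase from the profile. We do not, however, switch approximations at an intermediate time.

Instead, we build on each branch one approximate solution that is valid up to $t^\flat$ itself. The adiabatic series is computed twice, for the true equation and for the model. The most singular terms of the two series are the same. Adding the exact solution of the model to the first series and subtracting the second therefore leaves a small residual, concentrated where $\rho\lesssim\sqrt\eps$. This is a composite expansion in the sense of singular perturbation theory, and its residual can be removed by iteration. The three branches are then connected at the single time $t^\flat$, where the model solutions satisfy an exact linear relation.

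Section~\ref{sec:classical} compares the classical quantities with those of the model. Section~\ref{sec:profiles} does the same for the adiabatic series. Section~\ref{sec:gap} contains the composite construction and the proofs of Theorems~\ref{theo:main} and~\ref{theo:all}. Proposition~\ref{prop:sharp} and Theorem~\ref{theo:super} are proved in Section~\ref{sec:cons}. The appendices give the Landau--Zener connection formula and the case of data on the plus-mode.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the classical quantities along a branch}\label{sec:classical}

\subsection{Conventions}
From now on $t^\flat=0$, $h=\sqrt\eps$ and $D=-i\nabla_y$. We write $w$ in the basis $(\vec e_1,\vec e_2)$ and vectors of $\C^2$ in the basis $(E_1,E_2)$. Constants implied by $\lesssim$ and $\asymp$ never depend on $\eps$, on $t$ or on the $M$-admissible passage.

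Until the end of Subsection~\ref{sub:branch}, we work on one branch, with arbitrary $\nu$ and $\sigma$, and we drop the label $\bullet$. We put $E=E_1$ if $\nu\sigma=+$ and $E=E_2$ otherwise. Let $\R_\sigma=\{\sigma t\ge0\}$ and $\I_\sigma=\I\cap\R_\sigma$, and let $t_*$ be the nonzero end of $\I_\sigma$. The subsets of $\R_\sigma$ and $\I_\sigma$ where $\rho\ge h$ are denoted by $\R^h_\sigma$ and $\I^h_\sigma$; they contain $t_*$. We use the weights
\[
R=1+\rho/h,\qquad \ell=1+|\ln\rho| .
\]
We have $\rho(t')\asymp\rho(t)+|t'-t|$ when $t$ lies between $0$ and $t'$. Moreover, $hL^n\lesssim h^{1/2}$ for each $n$, and $\ell\lesssim L$ on $\I_\sigma^h$.

The transition creates oscillations of frequency $L$ in the profiles, so we measure them with
\[
\|f\|_k=\max_{|\gamma|+|\gamma'|\le k}\|y^\gamma(L^{-1}D)^{\gamma'}f\|_{L^2}.
\]
Thus $\|f\|_k\le\|f\|_{\Sigma^k}\le L^k\|f\|_k$. For a family of profiles and a positive weight $m$, we write $f=\OO(m)$ if $\|f\|_k\le C_km$ for all $k$. We write $f=\OO(mR^{-\infty})$ if $f=\OO(mR^{-n})$ for all $n$.

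A function $c(t)$ belongs to $\Sy(m)$ if $|\partial_t^nc|\le C_n\,m\,\rho^{-n}$ for all $n$. An operator belongs to $\Sy(m)$ if it is a polynomial of fixed degree in $(y,L^{-1}D)$ with coefficients in $\Sy(m)$. Such an operator maps $\OO(m')$ to $\OO(mm')$.

Each object $X$ below has a counterpart $X^0$ for the Landau--Zener model. We write
\[
X\in\Sy(m;\tau)\quad\text{if}\quad X,X^0\in\Sy(m)\ \text{ and }\ X-X^0\in\Sy(\tau m).
\]
Then $\Sy(m;\tau)\,\Sy(m';\tau)\subset\Sy(mm';\tau)$ and $\partial_t\,\Sy(m;\tau)\subset\Sy(m/\rho;\tau)$.

\subsection{The trajectory and the eigenvectors}
Let $Z$ be the rotation of $Y$ by $\pi/2$, and set
\[
W(t)=w(q(t)),\qquad g=2\nu|W|,\qquad \Lambda=\Hess\lambda_\nu(q),
\]
\[
B(t,x)=V(q+x)-\lambda_\nu(q)-\nabla\lambda_\nu(q)\cdot x-\tfrac12\Lambda x\cdot x .
\]
Let $B_k(t,x)$ be the homogeneous part of degree $k$ in the Taylor series of $B(t,\cdot)$ at $0$. We write $B_k^{YZ}=Y\cdot B_kZ$, and similarly for the other matrix elements.

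The model quantities are obtained by replacing $V(q(t)+x)$ with $A(\omega(t)+\eta(x))$, where $\omega(t)=(rt,\alpha)$. Thus $g^0=2\nu\rho$, the vector $Y^0$ is the unit eigenvector of $A(\omega)$ for $\nu\rho$ with $Y^0\cdot E>0$, and
\[
\Lambda^0x\cdot x=\nu\,(\Hess|\cdot|)(\omega)\,\eta(x)\cdot\eta(x),
\]
\[
B_0^0=A(\omega)-\nu\rho,\qquad B_1^0=A(\eta)-\nu\,\frac{\omega\cdot\eta}\rho,\qquad B_2^0=-\tfrac12\Lambda^0x\cdot x,\qquad B^0_k=0\quad(k\ge3).
\]
Note that $Y^0\to E$ as $t\to\sigma\infty$, and that $Y(0)=Y^0(0)$ if $\alpha>0$.

\begin{lemma}\label{lem:classical}
On $\I_\sigma\setminus\{0\}$, we have $Y,Z\in\Sy(1;\rho)$ and $g^{-1},\Lambda\in\Sy(\rho^{-1};\rho)$, and the coefficients of $B_k$ belong to $\Sy(\rho^{1-k};\rho)$. The bounds on the model quantities alone hold on $\R_\sigma\setminus\{0\}$. Furthermore,
\begin{equation}\label{eq:RS}
B_0Y=0,\qquad B_0Z=-gZ,\qquad B_1^{YY}=0,\qquad B_2^{YY}+g^{-1}(B_1^{YZ})^2=0,
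\end{equation}
and the same identities hold for the model.
\end{lemma}

\begin{proof}
Since $|\nabla\lambda_\nu(q)|\lesssim1+|q|$, Gr\"onwall's lemma bounds $q$, $p$ and $\dot p$. As $|p(0)-p^\flat|\lesssim\alpha$, it follows that
\begin{equation}\label{eq:Womega}
|\dot W-\dot\omega|\lesssim\rho,\qquad |W-\omega|\lesssim|t|\,\rho .
\end{equation}

We claim that $|\partial_t^nq|\lesssim\rho^{2-n}$ for $n\ge2$. This is known for $n=2$. If it holds up to order $n$, then $|\partial_t^lW|\lesssim\rho^{1-l}$ for $l\le n$, and \eqref{eq:noreturn} gives $|\partial_t^l(W/|W|)|\lesssim\rho^{-l}$. Differentiating $n-1$ times the equation
\[
\ddot q=-\nabla v(q)-\nu\,\dd w(q)^\top W/|W|
\]
proves the claim at order $n+1$. Consequently $W-\omega\in\Sy(\rho^2)$, and $F(q(t))-F(q^\flat)\in\Sy(\rho)$ whenever $F$ is a derivative of $V$.

By \eqref{eq:Womega}, there is $c>0$ such that, for $|t|\le c$, the segment $[\omega,W]$ lies in the cone
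\[
\mathcal C_\sigma=\{x\in\R^2:\sigma x_1>-|x|/2\}
\]
and at distance at least $\rho/2$ from the origin. Let $F$ be smooth and homogeneous of degree $k$ on $\mathcal C_\sigma$. The formula
\[
F(W)-F(\omega)=\int_0^1\nabla F\big(\omega+s(W-\omega)\big)\cdot(W-\omega)\,\dd s
\]
shows that $F(W)\in\Sy(\rho^k;\rho)$ for $|t|\le c$. We apply this to $|x|^{-1}$, to $|x|$ and its derivatives, and to the unit eigenvector of $A(x)$ for $\nu|x|$ that has a positive component along $E$. This gives the estimates for $Y$, $Z$, $g^{-1}$, $\Lambda$, $B_0$, $B_1$ and $B_2$ when $|t|\le c$. When $|t|\ge c$, they only express that all derivatives are bounded. For $k\ge3$, the coefficients of $B_k$ belong to $\Sy(1)$, which is enough. The bounds for the model on the half-line follow from homogeneity.

Finally, $B_0=V(q)-\lambda_\nu(q)$ gives the first two identities in \eqref{eq:RS}. The last two are the first- and second-order perturbation formulas for the simple eigenvalue $\lambda_\nu(q+x)$ of $V(q+x)$, because $g=\lambda_\nu(q)-\lambda_{-\nu}(q)$.
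\end{proof}

\subsection{The profile propagator}
On $\mathcal C_\sigma$, consider the function
\begin{equation}\label{eq:Theta}
\Theta_\sigma(x)=\frac1{2r}\Big(x_1|x|+\sigma x_2^2\ln(|x|+\sigma x_1)\Big).
\end{equation}
A computation gives
\begin{equation}\label{eq:dTheta}
\partial_1\Theta_\sigma=\frac{|x|}r,\qquad \partial_2\Theta_\sigma=\frac{\sigma x_2}{2r}\Big(1+2\ln(|x|+\sigma x_1)\Big).
\end{equation}
Differentiating once more, we find $G(t)y\cdot y=\Hess\Theta_\sigma(\omega(t))\,\eta\cdot\eta$. In particular, $\nu\dot G=\Lambda^0$ and $|G|\lesssim\ell$. The model counterpart of $\U$ is the multiplication operator
\[
\U^0(t)=e^{-\frac{i\nu}2G(t)y\cdot y},\qquad i\partial_t\,\U^0=\tfrac12\Lambda^0y\cdot y\;\U^0 .
\]

\begin{prop}\label{prop:U}
Conditions \eqref{eq:profile} and \eqref{eq:Udef} define a unique unitary operator $\U(t)$, which is an automorphism of $\mathscr S(\R^d)$. On $\I_\sigma^h$, the operators $\yy(t)=\U(t)^{-1}y\,\U(t)$ are linear in $(y,D)$ and satisfy $\yy-y\in\Sy(\rho L)$. On the same set,
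\begin{gather}
\|\U\phi\|_k\lesssim R^k\|\phi\|_k,\qquad \|\U\phi\|_{\Sigma^k}\lesssim L^k\|\phi\|_k,\qquad \|\U^{-1}\phi\|_k\lesssim\|\phi\|_{\Sigma^k},\label{eq:Ubounds}\\
\|(\U-\U^0)\phi\|_k\lesssim hL^2R^{k+3}\|\phi\|_{k+2}.\label{eq:Udiff}
\end{gather}
\end{prop}

\begin{proof}
The substitution $u=\U^0\widetilde u$ turns \eqref{eq:profile} into $i\partial_t\widetilde u=\mathcal H(t)\widetilde u$, where
\[
\mathcal H=\tfrac12|D-\nu Gy|^2+\tfrac12(\Lambda-\Lambda^0)y\cdot y .
\]
By Lemma~\ref{lem:classical}, the coefficients of this quadratic operator are $O(\ell^2)$. For $t'$ between $0$ and $t$, we have $\rho(t)|t'/t|\le\rho(t')\le\rho(t)$, so that $\ell(t')\le\ell(t)+\ln|t/t'|$. Hence
\begin{equation}\label{eq:intlog}
\Big|\int_0^t\ell^n\,\dd t'\Big|\lesssim|t|\,\ell(t)^n\lesssim1\qquad\text{on }\I_\sigma\setminus\{0\}.
\end{equation}
For $t,t'\ne0$, the quadratic Hamiltonian $\mathcal H$ has a unitary propagator $\widetilde\U(t,t')$, which preserves $\mathscr S$ and conjugates $(y,D)$ according to the classical linear flow \cite[Chapter~3]{CR}. By \eqref{eq:intlog}, this flow is uniformly bounded. Thus $\widetilde\U(t,t')$ is uniformly bounded on each $\Sigma^k$, and its derivatives in $t$ and in $t'$ are integrable as operators from $\Sigma^{k+2}$ to $\Sigma^k$. Both $\widetilde\U(t,t')$ and its inverse therefore converge on $\mathscr S$ as $t'\to0$. We call the first limit $\widetilde\U(t)$ and take $\U=\U^0\widetilde\U$. Uniqueness follows from the conservation of the $L^2$ norm.

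Write $\yy=\mathsf My+\mathsf ND$, with $\mathsf M(0)=I_d$ and $\mathsf N(0)=0$. The Heisenberg equations read
\[
\dot\yy=\U^{-1}D\,\U=\widetilde\U^{-1}D\,\widetilde\U-\nu G\yy,\qquad \ddot\yy=-\Lambda\yy .
\]
The coefficients of $\yy$ and of $\widetilde\U^{-1}D\,\widetilde\U$ are bounded. So $|\dot{\mathsf M}|\lesssim\ell$ and $|\dot{\mathsf N}|\lesssim1+\ell|\mathsf N|$. With \eqref{eq:intlog} and Gr\"onwall's lemma, we get
\[
|\mathsf M-I_d|\lesssim|t|\ell,\qquad|\dot{\mathsf M}|\lesssim\ell,\qquad|\mathsf N|\lesssim|t|,\qquad|\dot{\mathsf N}|\lesssim1 .
\]
On $\I^h_\sigma$, and as linear forms in $(y,L^{-1}D)$, the operators $\yy-y$ and $\dot\yy$ thus have coefficients $O(\rho L)$ and $O(L)$ respectively. Since $\Lambda\in\Sy(\rho^{-1})$, the equation $\ddot\yy=-\Lambda\yy$ gives inductively the bound $O(L\rho^{1-n})$ for the derivative of order $n\ge2$. Hence $\yy-y\in\Sy(\rho L)$.

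The first two bounds in \eqref{eq:Ubounds} follow from $y^\gamma D^{\gamma'}\U=\U\,\yy^\gamma\dot\yy^{\gamma'}$ and $1+\rho L\lesssim\min(R,L)$. For the third, we invert the symplectic matrix and obtain
\[
\U y\,\U^{-1}=\dot{\mathsf N}^\top y-\mathsf N^\top D,\qquad \U D\,\U^{-1}=-\dot{\mathsf M}^\top y+\mathsf M^\top D .
\]
The coefficients are $O(1)$ in the first formula and $O(L)$ in the second, as required.

In the same way, $\|\widetilde\U(t')\phi\|_k\lesssim R(t')^k\|\phi\|_k$ on the whole of $\I_\sigma$. We also have $\|\mathcal H(t')\phi\|_k\lesssim(L^2+\ell(t')^2)\|\phi\|_{k+2}$, and $\U^0(t)$ is uniformly bounded for $\|\cdot\|_k$ on $\I_\sigma^h$. Now \eqref{eq:Udiff} follows from
\[
\U(t)-\U^0(t)=-i\,\U^0(t)\int_0^t\mathcal H(t')\widetilde\U(t')\,\dd t',
\]
together with \eqref{eq:intlog} and $|t|\lesssim hR$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
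\section{Profiles of higher order}\label{sec:profiles}

\subsection{The adiabatic series}
For a $\C^2$-valued profile $u(t,y)$, a direct computation using \eqref{eq:traj} gives
\begin{equation}\label{eq:conj}
(i\eps\partial_t-H^\eps)\W u=\eps\,\W\LL u,\qquad
\LL=i\partial_t+\tfrac12\Delta-\tfrac12\Lambda y\cdot y-h^{-2}B(t,hy).
\end{equation}
The model operator contains no derivative in $y$:
\begin{equation}\label{eq:L0}
\LL^0=i\partial_t-\tfrac12\Lambda^0y\cdot y-h^{-2}B^0(t,hy)=i\partial_t-h^{-2}B^0_0(t)-h^{-1}B_1^0(t,y).
\end{equation}
The Hessian cancels in both operators, so their coefficients are continuous up to $t=0$. We conjugate them by $\U$ and $\U^0$:
\[
\K=\U^{-1}\LL\,\U=i\partial_t-h^{-2}\BB,\qquad \K^0=(\U^0)^{-1}\LL^0\U^0=i\partial_t-h^{-2}\BB^0 .
\]
Here $\BB=\U^{-1}B(t,hy)\,\U$ and $\BB^0=B^0(t,hy)$. Their Taylor coefficients in $h$ are $\BB_k=B_k(t,\yy)$ and $\BB_k^0=B^0_k(t,y)$.

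The formal series $\sum_jh^jP_j(t)\phi$ is annihilated by $\K$ if
\begin{equation}\label{eq:formal}
i\dot P_{n-2}=\sum_{k=0}^n\BB_kP_{n-k}\qquad(n\ge0),
\end{equation}
where $P_{-1}=P_{-2}=0$. We solve these equations as in the theory with a fixed gap \cite{Hag86}. Write $P_j=F_jY+Q_jZ$, with $F_0=1$ and $Q_0=0$. The $Z$-component of \eqref{eq:formal} for $n=j+1$ is
\begin{equation}\label{eq:recQ}
\begin{aligned}
Q_{j+1}&=g^{-1}\BB_1^{YZ}F_j+Q'_{j+1},\\
Q_{j+1}'&=g^{-1}\Big(\BB_1^{ZZ}Q_j+\sum_{k=2}^{j+1}Z\cdot\BB_kP_{j+1-k}-iZ\cdot\dot P_{j-1}\Big).
\end{aligned}
\end{equation}
In the $Y$-component for $n=j+2$, the terms containing $F_j$ on the right-hand side cancel by \eqref{eq:RS}. What remains is
\begin{equation}\label{eq:recF}
i\dot F_j=\BB_1^{YZ}Q'_{j+1}+\big(\BB_2^{YZ}-iY\cdot\dot Z\big)Q_j+\sum_{k=3}^{j+2}Y\cdot\BB_kP_{j+2-k}.
\end{equation}
This holds for $j=0$. For $j\ge1$, the right-hand side involves only $Q_j$ and $P_0,\dots,P_{j-1}$, and we integrate it with $F_j(t_*)=0$. The remaining equations, namely \eqref{eq:formal} for $n=0$ and its $Y$-component for $n=1$, follow from \eqref{eq:RS}. By induction, for $j\ge1$, the operators $Q_j$, $Q'_{j+1}$ and $F_j$ are polynomials in $(y,D)$ of degrees at most $3j-2$, $3j-1$ and $3j$.

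We define $P_j^0$ by the same recursion with the model quantities, except that $F_j^0$ is required to vanish at $\sigma\infty$ for $j\ge1$.

\subsection{Comparison with the model}
We introduce
\[
\mu=\rho^{-1}+L,\qquad\kappa=\rho^{-1}+L^3,\qquad\tau_1=L/\mu,\qquad\tau=L^3/\kappa .
\]
On $\I_\sigma^h$, these weights satisfy
\begin{equation}\label{eq:weights}
1\le\mu\le\kappa,\qquad\rho\lesssim\tau_1\le\tau\le\min(1,hRL^3),\qquad R^{-1}\le h\kappa\lesssim R^{-1/2}.
\end{equation}
The last bound holds because $hL^3\lesssim h^{1/2}$ and $R\lesssim h^{-1}$. The next proposition is where the third power of $L$ appears.

\begin{prop}\label{prop:P}
For every $j$, the operator $P_j^0$ is a polynomial in $y$ that belongs to $\Sy(\rho^{-j})$ on $\R^h_\sigma$. Moreover, $P_j\in\Sy(\kappa^j;\tau)$ on $\I^h_\sigma$.
\end{prop}

\begin{proof}
For the model, $\BB_k^0\in\Sy(\rho^{1-k})$. The recursion then gives $Q_j^0\in\Sy(\rho^{-j})$ and $\dot F_j^0\in\Sy(\rho^{-j-1})$. For $j\ge1$, the latter is integrable at infinity and $F_j^0\in\Sy(\rho^{-j})$.

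We now work on $\I_\sigma^h$. Proposition~\ref{prop:U} gives $\yy\in\Sy(\rho\mu;\tau_1)$, with $\yy^0=y$. Together with Lemma~\ref{lem:classical}, this yields
\begin{equation}\label{eq:ingredients}
Y,Z\in\Sy(1;\tau_1),\qquad g^{-1}\in\Sy(\rho^{-1};\tau_1),\qquad\BB_k\in\Sy(\rho\mu^k;\tau_1).
\end{equation}
Since $\rho\mu^3\lesssim\rho^{-2}+\rho L^3$ and $\rho\mu^2L\lesssim L\rho^{-1}+\rho L^3$, we have
\begin{equation}\label{eq:integrals}
\rho^2\mu^3+\Big|\int_{t_*}^t\rho\mu^3\,\dd t'\Big|\lesssim\kappa(t),\qquad
\rho^2\mu^2L+\Big|\int_{t_*}^t\rho\mu^2L\,\dd t'\Big|\lesssim L^3 .
\end{equation}
In each bound, the integral will control an antiderivative and the other term will control its derivatives.

For $j=1$, equations \eqref{eq:recQ}, \eqref{eq:recF} and \eqref{eq:ingredients} give successively
\[
Q_1\in\Sy(\mu;\tau_1),\qquad Q_2'\in\Sy(\mu^2;\tau_1),\qquad\dot F_1\in\Sy(\rho\mu^3;\tau_1).
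\]
In particular, $\dot F_1-\dot F_1^0\in\Sy(\rho\mu^2L)$. For all $j\ge1$,
\begin{equation}\label{eq:Fdiff}
F_j(t)-F_j^0(t)=\int_{t_*}^t(\dot F_j-\dot F_j^0)\,\dd t'-F_j^0(t_*),
\end{equation}
and $F^0_j(t_*)$ has bounded coefficients. By \eqref{eq:integrals}, we get $F_1\in\Sy(\kappa)$ and $F_1-F_1^0\in\Sy(L^3)$. Thus $F_1\in\Sy(\kappa;\tau)$, and then $Q_2\in\Sy(\mu\kappa;\tau)$.

Let $j\ge2$, and suppose that $P_l\in\Sy(\kappa^l;\tau)$ for $l<j$ and that $Q_j\in\Sy(\mu\kappa^{j-1};\tau)$. Using $\rho^{-1}\le\mu\le\kappa$ in each term of \eqref{eq:recQ} and \eqref{eq:recF}, we find
\[
Q'_{j+1}\in\Sy(\mu^2\kappa^{j-1};\tau),\qquad\dot F_j\in\Sy(\rho\mu^3\kappa^{j-1};\tau).
\]
In particular, $\dot F_j-\dot F_j^0\in\Sy(L^3\rho\mu^3\kappa^{j-2})$. Between $t_*$ and $t$, the weight $\kappa$ is at most $\kappa(t)$. So \eqref{eq:Fdiff} and the first bound in \eqref{eq:integrals} give $F_j\in\Sy(\kappa^j)$ and $F_j-F_j^0\in\Sy(L^3\kappa^{j-1})$. Hence $P_j\in\Sy(\kappa^j;\tau)$, and \eqref{eq:recQ} gives $Q_{j+1}\in\Sy(\mu\kappa^j;\tau)$. This closes the induction.
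\end{proof}

\subsection{Summation of the two series}
In the next statement and in Proposition~\ref{prop:branch}, the constants may depend on the constants $C_k$ in the hypothesis $\phi=\OO(1)$.

\begin{prop}\label{prop:sum}
Let $\phi=\OO(1)$ be scalar and independent of $t$. There are smooth $\mathscr S(\R^d,\C^2)$-valued functions $f$ on $\I_\sigma$ and $f^0$ on $\R_\sigma$, vanishing where $\rho\le h$, with the following properties.
\begin{enumerate}
\item For all $N$, $f-\sum_{j<N}h^jP_j\phi=\OO((h\kappa)^N)$ on $\I^h_\sigma$. Moreover, $f^0-Y^0\phi=\OO(R^{-1/2})$ on $\R^h_\sigma$.
\item $f(0)-f^0(0)=\OO(hL^3)$.
\item $\K^0f^0=\OO(h^{-1}R^{-\infty})$ on $\R_\sigma$, and $\K f-\K^0f^0=\OO(L^3R^{-\infty})$ on $\I_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We say that a pair $(\xi,\xi^0)$ has \emph{order} $m$ if $\xi^0$ and $\rho\,\partial_t\xi^0$ are $\OO(R^{-m})$ on $\R^h_\sigma$, while $\xi-\xi^0$ and $\rho\,\partial_t(\xi-\xi^0)$ are $\OO(\tau R^{-m})$ on $\I^h_\sigma$. By Proposition~\ref{prop:P} and \eqref{eq:weights}, the pair
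\[
(f_j,f_j^0)=(h^jP_j\phi,\,h^jP_j^0\phi)
\]
has order $j/2$.

We sum these pairs by Borel's method. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For numbers $c_j\ge j+1$, put
\[
f=\sum_j\chi\Big(\frac\rho{c_jh}\Big)f_j,\qquad f^0=\sum_j\chi\Big(\frac\rho{c_jh}\Big)f^0_j .
\]
The sums are locally finite. The cutoffs and their images under $\rho\,\partial_t$ are bounded independently of $c_j$, and $R\ge c_j$ on the support of the $j$-th term. We choose $c_j$ so large that this term, viewed as a pair of order $(j-1)/2$, has constants at most $2^{-j}$ in all the norms $\|\cdot\|_k$ with $k\le j$. Since $1-\chi(\rho/(c_jh))$ vanishes for $R\ge1+2c_j$, it follows that for every $n$,
\begin{equation}\label{eq:tail}
\Big(f-\sum_{j\le n}f_j,\ f^0-\sum_{j\le n}f_j^0\Big)\quad\text{has order }n/2 .
\end{equation}

The first claim in (1) follows from \eqref{eq:tail} with $n=2N$, from $f_j=\OO((h\kappa)^j)$ and from \eqref{eq:weights}. The second follows by taking $n=1$.

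In (2), both functions vanish at $0$ if $\alpha\le h$. Otherwise $f_0(0)=f_0^0(0)$, and $f_j-f_j^0=\OO(\tau h\kappa)=\OO(hL^3)$ for $j=1,2$. The remainder in \eqref{eq:tail} with $n=2$ contributes $\OO(\tau R^{-1})=\OO(hL^3)$.

To prove (3), put $\BB_{>k}=\BB-\sum_{l\le k}h^l\BB_l$ for $k\ge-1$, and likewise for the model. On $\R^h_\sigma$, the operator $\BB^0_{>k}$ maps $\OO(1)$ to $\OO(\rho R^{-k-1})$. We claim that on $\I_\sigma^h$,
\begin{equation}\label{eq:Brem}
\BB_{>k}-\BB_{>k}^0\quad\text{maps}\quad\OO(1)\quad\text{to}\quad\OO\big(\tau\rho R^{-(k+1)/2}\big).
\end{equation}
For the terms $h^l(\BB_l-\BB_l^0)$ with $k<l\le k+3$, this follows from \eqref{eq:ingredients} and $h\mu\lesssim R^{-1/2}$. Next, $\BB^0_{>k+3}=0$, while $\U\,\BB_{>k+3}\,\U^{-1}$ is a Taylor remainder of $V(q+hy)$. All the derivatives in $y$ of this remainder are $O(h^{k+4}(1+|y|)^{k+4})$. By \eqref{eq:Ubounds}, conjugation by $\U$ costs only a power of $L$ in each norm. So $\BB_{>k+3}$ maps $\OO(1)$ to $\OO(h^{k+3})$. This proves \eqref{eq:Brem}, because $h\le\rho\lesssim\tau$ and $h\lesssim R^{-1}$.

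By \eqref{eq:formal}, for $n\ge1$,
\[
\K\sum_{j\le n}f_j=i(\dot f_{n-1}+\dot f_n)-h^{-2}\sum_{j\le n}\BB_{>n-j}f_j ,
\]
and the same identity holds for the model. We estimate these terms with \eqref{eq:Brem}. We treat the remainder \eqref{eq:tail} in the same way, writing $\K=i\partial_t-h^{-2}\BB_{>-1}$. Since $\rho\asymp hR$ where $\rho\ge h$, we obtain
\[
\K^0f^0=\OO(h^{-1}R^{1-n/2}),\qquad\K f-\K^0f^0=\OO(\tau h^{-1}R^{1-n/2}).
\]
As $n$ is arbitrary and $\tau\le hRL^3$, this proves (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crossing the gap region}\label{sec:gap}

\subsection{Exact solutions of the Landau--Zener model}
We consider the ordinary differential equation
\begin{equation}\label{eq:LZ}
i\eps r\,\partial_{x_1}\Psi=A(x_1,x_2)\Psi,
\end{equation}
in which $x_2\in\R$ is a parameter. The following form of Zener's connection formula \cite{Ze} is proved in Appendix~\ref{app:LZ}.

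\begin{lemma}\label{lem:LZ}
For each pair $(\nu,\sigma)$, equation \eqref{eq:LZ} has a unique solution $\Psi_\nu^\sigma$ such that $e^{i\nu\Theta_\sigma/\eps}\Psi^\sigma_\nu\to E$ as $x_1\to\sigma\infty$. At every point, $(\Psi^+_+,\Psi^+_-)$ is an orthonormal basis of $\C^2$. With $\zeta=x_2/\sqrt{r\eps}$,
\begin{equation}\label{eq:connection}
\Psi^-_-=a(\zeta)\,\Psi^+_++b(\zeta)\,e^{-\frac i2\zeta^2(1+\ln(2r\eps))}\,\Psi^+_- .
\end{equation}
\end{lemma}

For $t\in\R_\sigma$, we define
\[
\theta_\sigma(t,y)=\Theta_\sigma(\omega)+h\nabla\Theta_\sigma(\omega)\cdot\eta,\qquad
u^{\rm LZ}(t,y)=e^{i\nu\theta_\sigma/\eps}\,\Psi^\sigma_\nu(\omega+h\eta).
\]
These functions extend continuously to $t=0$ when $\alpha=0$. By \eqref{eq:dTheta}, we have $\partial_t\theta_\sigma=\rho+h\,\omega\cdot\eta/\rho$, and therefore $\LL^0u^{\rm LZ}=0$. The third derivatives of $\Theta_\sigma$ are homogeneous of degree $-1$. For fixed $\eps$ and $y$, Taylor's formula thus gives
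\begin{equation}\label{eq:uLZinf}
u^{\rm LZ}(t,y)-e^{-\frac{i\nu}2G(t)y\cdot y}E\longrightarrow0\qquad\text{as }t\to\sigma\infty .
\end{equation}

We set $J(y)=u^{\rm LZ}(0,y)$, and we write $J_\inn$, $J_-$, $J_+$ for the three branches. For every $y$, the pair $(J_+(y),J_-(y))$ is an orthonormal basis. By \eqref{eq:Theta} and \eqref{eq:dTheta}, at $t=0$,
\[
\theta_++\theta_-=\frac{2h\alpha}r\eta_1,\qquad\theta_+-\theta_-=\frac1r\Big(\alpha^2\ln\alpha+h\alpha(1+2\ln\alpha)\eta_2\Big).
\]
Inserting these values in \eqref{eq:connection}, we obtain the exact relation
\begin{equation}\label{eq:Jrel}
J_\inn=e^{i\delta_p\cdot y/h}\,T_+J_++T_-J_- ,
\end{equation}
with the coefficients defined in \eqref{eq:T}.

\subsection{An approximate solution on a whole branch}\label{sub:branch}

\begin{prop}\label{prop:branch}
Let $\phi=\OO(1)$ be scalar and independent of $t$. There is a function $u\in\mathcal C^1(\I_\sigma,\mathscr S(\R^d,\C^2))$ such that, for all $N$ and $k$:
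\begin{enumerate}
\item $\LL u=\OO(h^N)$ on $\I_\sigma$;
\item $\big\|u-\U\sum_{j<N}h^jP_j\phi\big\|_{\Sigma^k}\lesssim L^k(h\kappa)^N$ on $\I_\sigma^h$;
\item $J\phi=\OO(1)$ and $u(0)=J\phi+\OO(hL^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step one: inversion of the model.} For fixed $y$, let $\Xi(t,t')$ be the unitary $2\times2$ propagator of the equation $\LL^0u=0$. The potential in \eqref{eq:L0} is affine in $y$, with gradient $O(h^{-1})$. Duhamel's formula therefore gives
\[
|\partial_y^\gamma\Xi(t,t')|\lesssim(|t-t'|/h)^{|\gamma|}\lesssim R(t')^{|\gamma|}
\]
when $t$ lies between $0$ and $t'$. We also have $|\int_{\sigma\infty}^tR^{-n-1}\dd t'|\lesssim hR(t)^{-n}$ for $n\ge1$. Consequently, the right inverses of $\LL^0$ defined by
\[
\mathcal J_\infty\mathsf s(t)=-i\int_{\sigma\infty}^t\Xi(t,t')\mathsf s(t')\,\dd t',\qquad
\mathcal J\mathsf s(t)=-i\int_{t_*}^t\Xi(t,t')\mathsf s(t')\,\dd t'
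\]
map $\OO(R^{-\infty})$ to $\OO(hR^{-\infty})$, on $\R_\sigma$ and on $\I_\sigma$ respectively.

\textbf{Step two: the exact model solution.} Take $f$ and $f^0$ from Proposition~\ref{prop:sum}; the functions $\U f$ and $\U^0f^0$ are zero where $\rho\le h$. On $\R^h_\sigma$ we have $|G|\lesssim LR$, so $\U^0$ preserves $\OO(R^{-\infty})$. Hence
\[
u^{\rm c}:=-\mathcal J_\infty\,\U^0\K^0f^0=\OO(R^{-\infty}),\qquad\LL^0(\U^0f^0+u^{\rm c})=0 .
\]
As $t\to\sigma\infty$, the function $\U^0f^0+u^{\rm c}-\U^0E\phi$ tends to $0$ in $L^2$. So does $u^{\rm LZ}\phi-\U^0E\phi$, by \eqref{eq:uLZinf} and dominated convergence. The model conserves the $L^2$ norm, and thus
\begin{equation}\label{eq:exactmodel}
u^{\rm LZ}\phi=\U^0f^0+u^{\rm c}.
\end{equation}
If $f^0(0)\ne0$, then $\alpha>h$ and $|G(0)|\lesssim L$. Taking $t=0$ in \eqref{eq:exactmodel} therefore shows that $J\phi=\OO(1)$.

\textbf{Step three: the composite approximation.} The difference $\mathcal D=\LL-\LL^0$ is
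\[
\mathcal D=\frac12\Delta-\frac{B_0-B_0^0}{h^2}-\frac{(B_1-B_1^0)(t,y)}h-\frac{V(q+hy)-V(q)-h\,\dd V(q)y}{h^2}.
\]
By Lemma~\ref{lem:classical} and Assumption~\ref{as:growth}, these four terms map $\OO(1)$ to $\OO(L^2)$, $\OO(R^2)$, $\OO(R)$ and $\OO(1)$ respectively, on the whole of $\I_\sigma$. So $\mathcal D$ maps $\OO(R^{-\infty})$ to $\OO(L^2R^{-\infty})$. The residual of $\U f+u^{\rm c}$ is
\[
\mathsf s_0:=\LL(\U f+u^{\rm c})=\U(\K f-\K^0f^0)+(\U-\U^0)\K^0f^0+\mathcal Du^{\rm c}.
\]
Proposition~\ref{prop:sum}(3), \eqref{eq:Ubounds} and \eqref{eq:Udiff} give $\mathsf s_0=\OO(L^3R^{-\infty})$.

\textbf{Step four: removal of the residual.} We have $\LL\mathcal J=1+\mathcal D\mathcal J$ and
\[
\mathsf s_n:=(-\mathcal D\mathcal J)^n\mathsf s_0=\OO\big(L^3(hL^2)^nR^{-\infty}\big).
\]
Let $\mathsf s=\sum_n\mathbf 1_{\{h\le h_n\}}\mathsf s_n$, where $h_0=1$ and $h_n$ decreases to $0$. Since $(h^{1/2}L^2)^n\to0$ as $h\to0$ for $n\ge1$, Borel's argument provides a choice of the $h_n$ for which
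\[
\mathsf s-\sum_{n<N}\mathsf s_n=\OO(L^3h^{N/2}R^{-\infty})\qquad\text{for all }N\ge0 .
\]
We take
\[
u=\U f+u^{\rm c}-\mathcal J\mathsf s .
\]
Then $\LL u=\mathsf s_N-(1+\mathcal D\mathcal J)\big(\mathsf s-\sum_{n<N}\mathsf s_n\big)$ for all $N$, which proves (1).

Next, $\mathcal J\mathsf s=\OO(hL^3R^{-\infty})$, so $u-\U f=\OO(R^{-\infty})$. Property (2) now follows from Proposition~\ref{prop:sum}(1), from \eqref{eq:Ubounds} and from $R^{-1}\le h\kappa$.

Finally, \eqref{eq:exactmodel} gives
\[
u(0)-J\phi=(\U f-\U^0f^0)(0)-\mathcal J\mathsf s(0).
\]
The first term vanishes if $\alpha\le h$. Otherwise $\U(0)=\U^0(0)$, and this term is $\OO(hL^3)$ by Proposition~\ref{prop:sum}(2). This proves (3).
\end{proof}

\subsection{Connection of the three branches}
We denote by $u_\bullet[\phi]$ the function that Proposition~\ref{prop:branch} provides on the branch $\bullet$. By \eqref{eq:conj}, \eqref{eq:WPnorm} and Duhamel's formula, for any two times $t,t'$ of the branch and all $N$, $k$,
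\begin{equation}\label{eq:duhamel}
\big\|e^{-\frac i\eps(t-t')H^\eps}\W_\bullet(t')u_\bullet[\phi](t')-\W_\bullet(t)u_\bullet[\phi](t)\big\|_{\Sigma^k_\eps}\lesssim h^N .
\end{equation}
Since $hL\lesssim1$, property (2) and \eqref{eq:WPnorm} give, when $\rho(t)\ge h$,
\begin{equation}\label{eq:outer}
\Big\|\W_\bullet(t)\Big(u_\bullet[\phi](t)-\U_\bullet(t)\sum_{j<N}h^jP_{\bullet,j}(t)\phi\Big)\Big\|_{\Sigma^k_\eps}\lesssim(h\kappa(t))^N .
\end{equation}
Both $h\kappa(t_0)$ and $h\kappa(t)$ are at most $\mathcal E(t)$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first check that the three profiles are $\OO(1)$. For $u^\inn$, this is the third bound in \eqref{eq:Ubounds}. By Proposition~\ref{prop:branch}(3), the class $\OO(1)$ is stable under multiplication by the components of $J_\bullet$, hence also by their conjugates. Relation \eqref{eq:Jrel} gives $T_-=\overline{J_-}\cdot J_\inn$, so $u_-^\out=\OO(1)$. In $T_+$, each derivative of the exponential costs a factor $\alpha/h\lesssim|\zeta|+|y|$, and the Gaussian $a(\zeta)$ absorbs the powers of $\zeta$. Thus $u^\out_+=\OO(1)$ as well.

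At time $0$, we have $\W_\inn=\W_-=\WP_{z^\flat}$ and $\W_+=\WP_{z^\flat}e^{i\delta_p\cdot y/h}$. So \eqref{eq:Jrel} means that
\[
\W_\inn(0)J_\inn u^\inn=\sum_\pm\W_\pm(0)J_\pm u^\out_\pm .
\]
We apply Proposition~\ref{prop:branch}(3) and \eqref{eq:WPnorm} to each of the three packets and find
\[
\Big\|\W_\inn(0)u_\inn[u^\inn](0)-\sum_\pm\W_\pm(0)u_\pm[u^\out_\pm](0)\Big\|_{\Sigma^k_\eps}\lesssim hL^3 .
\]
By \eqref{eq:outer} with $N=1$, the data $\psi_0^\eps$ differ from $\W_\inn(t_0)u_\inn[u^\inn](t_0)$ by $O(h\kappa(t_0))$. We now use \eqref{eq:duhamel} from $t_0$ to $0$, and then from $0$ to $t$. In $\Sigma^k_\eps$, this gives
\[
\psi^\eps(t)=\sum_\pm\W_\pm(t)u_\pm[u^\out_\pm](t)+O(h\kappa(t_0)).
\]
A last application of \eqref{eq:outer} with $N=1$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:all}]
The estimate for $t\le0$ follows from \eqref{eq:duhamel} and from \eqref{eq:outer} at the times $t_0$ and $t$.

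Since $\delta_p=0$, the three operators $\W_\bullet(0)$ coincide, and we only have to match the profiles. Put $\phi_{\pm,0}=u^\out_\pm$. By \eqref{eq:Jrel} and Proposition~\ref{prop:branch}(3),
\[
u_\inn[u^\inn](0)-\sum_\pm u_\pm[\phi_{\pm,0}](0)=hL^3\,\mathsf e_1,\qquad\mathsf e_1=\OO(1).
\]
Given $\mathsf e_n=\OO(1)$, set $\phi_{\pm,n}=\overline{J_\pm}\cdot\mathsf e_n$. These profiles are $\OO(1)$, and $\mathsf e_n=\sum_\pm J_\pm\phi_{\pm,n}$. Hence
\[
\mathsf e_n-\sum_\pm u_\pm[\phi_{\pm,n}](0)=hL^3\,\mathsf e_{n+1},\qquad\mathsf e_{n+1}=\OO(1).
\]
We add these relations with the weights $(hL^3)^n$ and use \eqref{eq:duhamel}. For every $N\ge1$ and \emph{every} $t\in[0,t_{\max}]$, we obtain in $\Sigma^k_\eps$
\begin{equation}\label{eq:alltimes}
e^{-\frac i\eps(t-t_0)H^\eps}\W_\inn(t_0)u_\inn[u^\inn](t_0)=\sum_\pm\W_\pm(t)\sum_{n<N}(hL^3)^nu_\pm[\phi_{\pm,n}](t)+O\big((hL^3)^N\big).
\end{equation}
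We define $u^\out_{\pm,n}=L^{3n}\phi_{\pm,n}$; these profiles satisfy the announced bounds. It remains to apply \eqref{eq:outer} at order $N$ on the left of \eqref{eq:alltimes}, and at order $N-n$ to the $n$-th term on the right. Each error is $O(\mathcal E(t)^N)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the rate and superposition of wave packets}\label{sec:cons}

\subsection{The lower bound}
The coefficient $T_-$ spreads the momentum of the profile by a factor $|\ln\eps|$. After a time of order one, the position is spread by the same factor. The cubic part of the potential then contributes $\sqrt\eps\,|\ln\eps|^3$, as the following example confirms.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $d=2$, $w(x)=x$, $v(x)=\sin^3x_2$, $q^\flat=0$ and $p^\flat=(1,0)$. We use the canonical bases in Notation~\ref{not:basis}, so that $r=1$ and $\eta(y)=y$. The branches are
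\[
q_\inn(t)=(t-t^2/2,0),\qquad q_\pm(t)=(t\mp t^2/2,0),
\]
and they form a $2$-admissible passage on $[-1,1]$.

The data of Theorem~\ref{theo:main} differ by $O(h)$ in $L^2$ from those of Theorem~\ref{theo:all} with $N=2$. Indeed, $u^\inn$ is here independent of $\eps$ up to a constant phase. For $t\in\{1/2,1\}$, we thus have
\[
\psi^\eps(t)-\psi^\eps_{\rm app}(t)=h\sum_\pm\W_\pm(t)\,\U_\pm(t)\big(P_{\pm,1}(t)u^\out_\pm+Y_\pm u^\out_{\pm,1}\big)+O(h).
\]
The two profiles are $O(L^4)$ in $\Sigma^1$, and $|q_+(t)-q_-(t)|\ge1/4$. Outside the ball of radius $1/8$ around its center, each packet in the sum has norm $O(hL^4)$. We restrict to the ball around $q_-(t)$ and take the component along $Y_-$. This gives
\[
\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{L^2}\ge h\,\|F_1(t)u^\out_-+u^\out_{-,1}\|_{L^2}-Ch ,
\]
where $F_1$ refers to the branch $z_-$. As $u^\out_{-,1}$ does not depend on $t$, it suffices to prove that
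\begin{equation}\label{eq:lower}
\|(F_1(1)-F_1(1/2))u^\out_-\|_{L^2}\ge c\,|\ln\eps|^3 .
\end{equation}

On this branch, put $q_1=t+t^2/2$. Then $Y=E_2$, $Z=-E_1$, $g=-2q_1$ and $\Lambda=\operatorname{diag}(0,-1/q_1)$. Moreover, $B_1=A(x)+x_1I_2$, the matrix $B_2$ is scalar, and $B_3=x_2^3I_2$. Equations \eqref{eq:recQ} and \eqref{eq:recF} give
\[
i\dot F_1=\yy_2^3+\frac{\yy_1\yy_2^2}{2q_1^2}.
\]
The matrices $\Lambda$ and $G$ are diagonal, so $\yy_j$ is a combination of $y_j$ and $D_j$ only. The coefficient $n(t)$ of $D_2$ in $\yy_2$ solves $\ddot n=n/q_1$, with $n(0)=0$ and $\dot n(0^+)=1$. Hence $n(t)\ge t$.

By \eqref{eq:T}, up to a constant phase, $u^\out_-=e^{\frac i2|\ln\eps|y_2^2}\phi_*$, where $\phi_*$ is a nonzero Schwartz function independent of $\eps$. Conjugation by this exponential turns $D_2$ into $D_2+|\ln\eps|\,y_2$. The left-hand side of \eqref{eq:lower} is therefore equal to
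\[
|\ln\eps|^3\,\|y_2^3\phi_*\|_{L^2}\int_{1/2}^1n(t)^3\,\dd t+O(|\ln\eps|^2),
\]
which proves \eqref{eq:lower}.
\end{proof}

\subsection{Superpositions}
We first show that the two outgoing flows do not concentrate the Lebesgue measure.

\begin{lemma}\label{lem:density}
In the setting of Theorem~\ref{theo:super}, and for $\alpha_0$ small enough, the maps $\Phi_\pm:z\mapsto z_\pm(t_1)$ are well defined and continuous on $K$ minus a null set. For every Borel set $\Omega\subset\R^{2d}$, we have $|\Phi_\pm^{-1}(\Omega)|\lesssim|\Omega|$.
\end{lemma}

\begin{proof}
Let $K_0\subset K$ be the set of points for which $\alpha=0$, and let $\delta>0$ be small. For $z\in K_0$, one of the times $t_0+n\delta$ lies in $[t^\flat-\delta,t^\flat)$. At that time, the trajectory is within $O(\delta)$ of a bounded part of $\Upsilon$. By Assumption~\ref{as:rank}, this neighborhood has volume $O(\delta^2)$. Outside $\Upsilon$, the flow is injective and preserves the volume, and there are $O(1/\delta)$ values of $n$. Hence $K_0$ is a null set. On $K\setminus K_0$, the map $\Phi_-$ is the smooth Hamiltonian flow, which settles its case.

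Let $\mathsf f(q,p)=w(q)\cdot\dd w(q)p$, and let $X_\pm$ be the vector fields in \eqref{eq:traj}. On bounded sets,
\[
X_\pm\mathsf f=|\dd w(q)p|^2+O(|w(q)|).
\]
Put $\Sigma_0=\{z\in\Sigma:|z|\le M,\ 0<|w|\le\alpha_0,\ |\dd w\,p|\ge1/M\}$. There is $c_1>0$, independent of the small number $\alpha_0$, such that $c_1\le X_\pm\mathsf f\le1/c_1$ along a trajectory during the time $c_1$ before and after a visit to $\Sigma_0$. In this time interval, $\mathsf f$ has no other zero.

We take $4M^2\alpha_0<c_1$. By \eqref{eq:noreturn}, the time $t^\flat$ is then the only time at which the minus-trajectory meets $\Sigma\cap\{|w|\le2\alpha_0\}$. By the implicit function theorem, $t^\flat$ and $z^\flat$ are locally restrictions of smooth functions of $z\in K\setminus K_0$.

The flow of $X_\pm$ issued from the hypersurface $\Sigma$ has Jacobian $|X_\pm\mathsf f|/|\nabla\mathsf f|$ with respect to time and surface measure, this quantity being evaluated at the starting point. So $\Phi_+$ is locally the restriction of a diffeomorphism with Jacobian
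\[
|X_+\mathsf f(z^\flat)|/|X_-\mathsf f(z^\flat)|\ge c_1^2 .
\]
Each preimage of a point under $\Phi_+$ is determined by a visit to $\Sigma_0$ of the backward plus-trajectory of that point. There are at most $1+(t_1-t_0)/c_1$ such visits. The change of variables formula now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:super}]
By the previous proof, $\psi^\eps_{{\rm app},z}$ is continuous in $z\in K\setminus K_0$ up to the chosen sign, so the integrals are well defined. We apply \eqref{eq:alltimes} with $N=d+2$, and Proposition~\ref{prop:branch}(2) with $k=d+1$ at the times $t_0$ and $t_1$. This gives
\begin{equation}\label{eq:threeerrors}
e^{-\frac i\eps(t_1-t_0)H^\eps}\WP_z(Y_z\varphi+f_z)=\psi^\eps_{{\rm app},z}+\sum_\pm\WP_{\Phi_\pm(z)}f_{z,\pm}+O_{L^2}(h^{d+1}),
\end{equation}
where $f_z$ and $f_{z,\pm}$ are $O(h|\ln\eps|^{d+4})$ in $\Sigma^{d+1}$, uniformly in $z$. Since $K$ is bounded, the last term contributes $O(h)\|c\|_{L^2}$ to the error.

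For the other three terms we use almost orthogonality, as is customary for Gaussian superpositions (see \cite{LL,FLR}). Plancherel's theorem in the variable $p$ gives
\[
\int_{\R^{2d}}|\langle\WP_zf,\psi\rangle|^2\,\dd z=(2\pi\eps)^d\|f\|_{L^2}^2\|\psi\|_{L^2}^2
\]
for scalar $f$ and $\psi$. We argue on each component, and let $(\mathsf h_n)_{n\in\N^d}$ be the Hermite basis. The Cauchy--Schwarz inequality yields, for any center $z'$,
\[
|\langle\WP_{z'}f,\psi\rangle|^2\lesssim\|f\|^2_{\Sigma^{d+1}}\sum_{n\in\N^d}(1+|n|)^{-d-1}|\langle\WP_{z'}\mathsf h_n,\psi\rangle|^2 .
\]
Take $z'=z$ or $z'=\Phi_\pm(z)$. By Lemma~\ref{lem:density}, the integral over $K$ of the sum on the right is $O(\eps^d\|\psi\|_{L^2}^2)$. We pair \eqref{eq:threeerrors} with a unit vector of $L^2$, multiply by $(2\pi\eps)^{-d/2}c(z)$ and integrate over $K$. The unitarity of the propagator and the Cauchy--Schwarz inequality in $z$ bound each of the three terms by $Ch|\ln\eps|^{d+4}\|c\|_{L^2}$.
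\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The Landau--Zener connection formula}\label{app:LZ}

The computation goes back to Zener \cite{Ze}. We include it because Theorem~\ref{theo:main} depends on the exact phases.

\begin{proof}[Proof of Lemma~\ref{lem:LZ}]
In the variables $x=\sqrt{r\eps}\,(s,\zeta)$, equation \eqref{eq:LZ} becomes $i\partial_s\Psi=A(s,\zeta)\Psi$. Let $\mathsf D_n$ be the parabolic cylinder function. It satisfies
\[
\mathsf D_n'+\tfrac\xi2\mathsf D_n=n\mathsf D_{n-1},\qquad\mathsf D_{n-1}'-\tfrac\xi2\mathsf D_{n-1}=-\mathsf D_n .
\]
With $n=-i\zeta^2/2$ and $\xi=-\sqrt2\,e^{i\pi/4}s$, these relations show that
\[
\Psi=2^{i\zeta^2/4}e^{-\pi\zeta^2/8}\Big(\mathsf D_n(\xi),\ -\frac{e^{i\pi/4}\zeta}{\sqrt2}\,\mathsf D_{n-1}(\xi)\Big)
\]
is a solution. We recall the asymptotics as $|\xi|\to\infty$ \cite[\S\S16.5--16.52]{WW}. On the ray $\arg\xi=\pi/4$,
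\[
\mathsf D_n(\xi)=\xi^ne^{-\xi^2/4}\big(1+O(\xi^{-2})\big).
\]
On the ray $\arg\xi=-3\pi/4$,
\[
\mathsf D_n(\xi)=\xi^ne^{-\xi^2/4}\big(1+O(\xi^{-2})\big)-\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{-i\pi n}\xi^{-n-1}e^{\xi^2/4}\big(1+O(\xi^{-2})\big).
\]
Put $\Omega(s)=\frac12s^2+\frac12\zeta^2\ln|s|$. Applying these formulas to $\mathsf D_n$ and $\mathsf D_{n-1}$, we find
\begin{align*}
\Psi&=\big(e^{-i\Omega},\,0\big)+o(1)&&\text{as }s\to-\infty,\\
\Psi&=\big(a(\zeta)e^{-i\Omega},\ 2^{i\zeta^2/2}b(\zeta)e^{i\Omega}\big)+o(1)&&\text{as }s\to+\infty .
\end{align*}

The antilinear map $\mathsf C(\Psi_1,\Psi_2)=(-\overline{\Psi_2},\overline{\Psi_1})$ preserves the equation, and $(\Psi,\mathsf C\Psi)$ is an orthonormal basis of solutions. So every solution behaves like $(c_1e^{-i\Omega},c_2e^{i\Omega})$ at each end, and the map sending a solution to $(c_1,c_2)$ is unitary. On the other hand, \eqref{eq:Theta} gives
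\[
\Theta_\sigma/\eps=\sigma(\Omega+\vartheta)+o(1)\quad\text{as }s\to\sigma\infty,\qquad\vartheta=\tfrac14\zeta^2\big(1+\ln(4r\eps)\big).
\]
This proves existence, uniqueness and orthonormality. It also shows that $\Psi_-^-=e^{-i\vartheta}\Psi$, and that the coefficients of $\Psi^+_+$ and $\Psi^+_-$ at $+\infty$ are $(e^{-i\vartheta},0)$ and $(0,e^{i\vartheta})$. Therefore
\[
\Psi^-_-=a\,\Psi^+_++2^{i\zeta^2/2}e^{-2i\vartheta}\,b\,\Psi^+_-,
\]
which is \eqref{eq:connection}.
\end{proof}

\section{Initial data on the plus-mode}

Suppose that the incoming branch has mode $\nu=+$, with $Y_\inn\cdot E_2>0$ near $t^\flat$. The drift is now carried by the minus-branch: $z_+(t^\flat)=z^\flat$ and $z_-(t^\flat)=(q^\flat,p^\flat+\delta_p)$. Proposition~\ref{prop:branch} was proved for all pairs $(\nu,\sigma)$, so only \eqref{eq:Jrel} has to be changed.

The map $\mathsf C$ of Appendix~\ref{app:LZ} sends $\Psi^-_-$, $\Psi^+_+$ and $\Psi^+_-$ to $\Psi^-_+$, $\Psi^+_-$ and $-\Psi^+_+$ respectively. Applying it to \eqref{eq:Jrel}, we see that Theorems~\ref{theo:main}, \ref{theo:all} and~\ref{theo:super} hold, with the same proofs, for the outgoing profiles
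\[
u^\out_-=a(\zeta)\exp\Big(-\frac i{\sqrt\eps}\Big[\delta_p\cdot y-\frac{2\alpha}r\eta_1(y)\Big]\Big)u^\inn,\qquad u^\out_+=-\overline{T_-}\,u^\inn ,
\]
where $T_-$ is still the function defined in \eqref{eq:T}.

\end{document}
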